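\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[A Short Proof of the Rigidity of Free Boundary Surfaces]{A Short Proof of the Rigidity of Free Boundary Surfaces in $3$-Manifolds with Strictly Convex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M^3$ be compact, with nonnegative Ricci curvature and with boundary principal curvatures at least one. Mendes proved that a free boundary minimal surface of index one in $M$, of genus $g$ and with $r$ boundary components, has boundary length at most $2\pi(g+r)$, and he described the case of equality. We obtain both parts of his theorem from one pair of conjugate harmonic functions, found by counting dimensions. No branched covering, balancing argument or Steklov eigenvalue estimate is needed. We then use the second variation of arc length to show that equality forces $M$ to be the Euclidean unit ball, with no further curvature assumption. The same proofs apply to stable CMC surfaces.
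\end{abstract}

\maketitle

\section{Introduction}

On a closed surface of Gaussian curvature at least one, simple closed geodesics have length at most $2\pi$, and only the unit sphere attains this value. This is Toponogov's theorem \cite{Toponogov}. Three-dimensional counterparts were found by Bray, Brendle, and Neves \cite{BrayBrendleNeves} for area-minimizing spheres, by Marques and Neves \cite{MarquesNeves} for min-max spheres, and by Ambrozio \cite{Ambrozio} for area-minimizing disks with free boundary.

In 2016, Mendes \cite{Mendes} found a counterpart for unstable free boundary surfaces. Our purpose is to give a simpler proof of his theorem, which reads as follows. The terminology is recalled in Section \ref{sec.minimal}.

\begin{theorem}[Mendes; Theorem \ref{thm.main} below]\label{thm.intro1}
Let $\Sigma^2$ be a properly embedded free boundary minimal surface of index one in a compact Riemannian $3$-manifold $M$ with $\Ric\ge0$ and $\II\ge1$. If $\Sigma$ has genus $g$ and $r$ boundary components, then
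\[
L(\partial\Sigma)\le2\pi(g+r).
\]
In the case of equality, $\Sigma$ is totally geodesic and isometric to the Euclidean unit disk $\bar\D$, its boundary is a geodesic of $\partial M$, and the sectional curvatures of $M$ are zero at every point of $\Sigma$.
\end{theorem}

The proof in \cite{Mendes} rests on Gabard's theorem \cite{Gabard}, which provides a conformal branched covering $\Sigma\to\bar\D$ of degree at most $g+r$. The covering is balanced against the first Jacobi eigenfunction by Hersch's topological argument \cite{Hersch}, and its coordinates serve as test functions. Fraser and Schoen \cite{FraserSchoen} had used such coverings to prove that $\sigma_1L(\partial\Sigma)\le2\pi(g+r)$, where $\sigma_1$ is the first nonzero Steklov eigenvalue. Since index one implies $\sigma_1\ge1$, their estimate also gives the inequality of Theorem \ref{thm.intro1}.

There is a second approach to Steklov eigenvalues, and it is the closest to ours. Hersch, Payne, and Schiffer \cite{HerschPayneSchiffer} estimated the product of the Rayleigh quotients of two conjugate harmonic functions. Yang and Yu \cite{YangYu} extended this to arbitrary topology and dimension, using the Hodge--Morrey decomposition and a Dirichlet-to-Neumann operator on forms. Karpukhin \cite{Karpukhin} then recovered and generalized the Fraser--Schoen estimate by solving an extremal problem for the lengths of the boundary components.

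We take from these three papers the idea of using conjugate harmonic functions with low-frequency boundary values, and Lemma \ref{lem.pair} is a stripped-down form of their argument. The simplification is to insert the pair directly into the index form and add. Eigenfunctions, min-max and the Hodge decomposition then drop out, and rounding down replaces the extremal problem. The same pair also settles the case of equality: if $L(\partial\Sigma)\ge2\pi(g+r)$, it forces the potential of the Jacobi operator to vanish, and Gauss--Bonnet concludes as in \cite{Mendes}. The test functions require only the solvability of the Dirichlet problem and the value of the first Betti number of $\Sigma$.

Mendes also showed that equality forces $M$ to be a Euclidean ball, provided that the planes tangent to $\partial M$ have nonnegative sectional curvature. For this he applied theorems of Toponogov and Xia \cite{Xia}. Later, Mazet and Mendes \cite{MazetMendes} obtained the conclusion for min-max disks without the extra assumption, by way of a rigidity theorem for half-balls. The removal of the assumption is thus due to them. We give a direct argument, which reduces the matter to the equality case of the inradius comparison theorem.

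\begin{theorem}[Corollary \ref{cor.ball}]\label{thm.intro2}
Equality holds in Theorem \ref{thm.intro1} only if $M$ is isometric to the Euclidean unit ball $\bar B^3$ and $\Sigma$ is an equatorial disk.
\end{theorem}

Both theorems are proved in Section \ref{sec.minimal}, apart from a lemma for Theorem \ref{thm.intro2} whose proof is in Appendix \ref{app}. Section \ref{sec.cmc} treats stable surfaces of constant mean curvature.

\section{Minimal surfaces of index one with free boundary}\label{sec.minimal}

We work in the setting of \cite{Mendes}. Manifolds and surfaces are smooth, compact and connected, with nonempty boundary. Let $D$ be the Levi-Civita connection of $M^3$, let $X$ be the outer unit normal of $\partial M$, and put $\II(Y,Z)=\langle D_YX,Z\rangle$. The condition $\II\ge1$ means that both principal curvatures of $\partial M$ are at least one.

A surface $\Sigma\subset M$ is properly embedded if it is embedded and $\Sigma\cap\partial M=\partial\Sigma$. It has free boundary if its outer conormal $\nu$ equals $X$ along $\partial\Sigma$. When $\Ric\ge0$ and $\II\ge1$, the manifold $M$ is diffeomorphic to a ball \cite[Theorem 2.11]{FraserLi}. As in \cite{Mendes}, this serves only to ensure that $\Sigma$ is orientable and has a unit normal $N$.

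Write $A$ for the second fundamental form of $\Sigma$, and set $q=\Ric(N,N)+|A|^2$. The index form is
\[
\I(f,f)=\int_\Sigma\bigl(|\nabla f|^2-qf^2\bigr)\,d\sigma-\int_{\partial\Sigma}\II(N,N)f^2\,ds.
\]
The index of a free boundary minimal surface is the number of negative eigenvalues of $\I$. Equivalently, it is the largest dimension of a subspace of $C^\infty(\Sigma)$ on which $\I$ is negative definite.

If $\Ric\ge0$ and $\II\ge1$, then $q\ge0$ and $\I(1,1)<0$. Index one therefore implies:
\begin{equation}\label{eq.shift}
\text{for each $f\in C^\infty(\Sigma)$ there is $c\in\R$ with $\I(f+c,f+c)\ge0$.}
\end{equation}
Indeed, this is trivial for constant $f$. If it failed for a nonconstant $f$, then $\I$ would be negative definite on the plane spanned by $1$ and $f$.

The test functions come from the following lemma.

\begin{lemma}\label{lem.pair}
Let $\Sigma$ be an oriented Riemannian surface of genus $g$ with $r$ boundary components, and suppose that $L(\partial\Sigma)\ge2\pi(g+r)$. Then there are nonconstant harmonic functions $u,v\in C^\infty(\Sigma)$ such that, for all $a,b\in\R$,
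\begin{equation}\label{eq.pair}
\int_\Sigma\bigl(|\nabla u|^2+|\nabla v|^2\bigr)\,d\sigma\le\int_{\partial\Sigma}\bigl((u+a)^2+(v+b)^2\bigr)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_r$ be the lengths of the boundary components, and let $m_j=\lfloor L_j/2\pi\rfloor$. Then $\sum m_j>L(\partial\Sigma)/2\pi-r\ge g$. Let $V$ be the space of harmonic functions on $\Sigma$ whose restriction to the $j$-th component is, for each $j$, a linear combination of
\[
1,\qquad\cos(2\pi ks/L_j),\qquad\sin(2\pi ks/L_j),\qquad 1\le k\le m_j,
\]
where $s$ is arc length. Since the Dirichlet problem is uniquely solvable,
\[
\dim V=\sum_{j=1}^r(2m_j+1)>2g+r.
\]
For $u\in V$ the form $*du$ is closed. As $\dim H^1(\Sigma;\R)=2g+r-1$, the linear map $u\mapsto[*du]$ has a kernel of dimension at least two. Hence there are a nonconstant $u\in V$ and a function $v$ with $dv=*du$.

The function $v$ is harmonic, $|\nabla v|=|\nabla u|$, and $\partial v/\partial\nu=-u'$, where $u'=du/ds$ along the oriented boundary. By Green's formula,
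\[
\int_\Sigma\bigl(|\nabla u|^2+|\nabla v|^2\bigr)\,d\sigma=-2\int_{\partial\Sigma}(v+b)u'\,ds\le\int_{\partial\Sigma}\bigl((u')^2+(v+b)^2\bigr)\,ds.
\]
All the frequencies $2\pi k/L_j$ in $u+a\in V$ are at most one. Thus Parseval's identity gives $\int_{\partial\Sigma}(u')^2\,ds\le\int_{\partial\Sigma}(u+a)^2\,ds$, and \eqref{eq.pair} follows.
\end{proof}

We can now prove Mendes' theorem.

\begin{theorem}\label{thm.main}
Assume that $M^3$ satisfies $\Ric\ge0$ and $\II\ge1$. Every properly embedded free boundary minimal surface $\Sigma\subset M$ of index one, with genus $g$ and $r$ boundary components, satisfies
\begin{equation}\label{eq.main}
L(\partial\Sigma)\le2\pi(g+r).
\end{equation}
Equality has the following consequences:
\begin{enumerate}
\item[\rm(i)] the induced metric makes $\Sigma$ isometric to $\bar\D$;
\item[\rm(ii)] the curve $\partial\Sigma$ is geodesic in $\partial M$;
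\item[\rm(iii)] $A\equiv0$;
\item[\rm(iv)] the curvature tensor of $M$ is zero at every point of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $L(\partial\Sigma)\ge2\pi(g+r)$. We must show that equality and (i)--(iv) hold. Take $u$ and $v$ from Lemma \ref{lem.pair}. By \eqref{eq.shift}, after adding constants to them we have $\I(u,u)\ge0$ and $\I(v,v)\ge0$. Then \eqref{eq.pair} and $\II\ge1$ give
\begin{equation}\label{eq.key}
0\le\I(u,u)+\I(v,v)\le-\int_\Sigma q\,(u^2+v^2)\,d\sigma.
\end{equation}
Here $q\ge0$, and the nonconstant harmonic function $u$ vanishes on no open set. So $q\equiv0$, that is, $A\equiv0$ and $\Ric(N,N)\equiv0$. This proves (iii).

The Gauss equation now reads $2K=R\ge0$, where $K$ is the curvature of $\Sigma$ and $R$ is the scalar curvature of $M$. Let $T$ be a unit tangent of $\partial\Sigma$. Since $\nu=X$, the geodesic curvature of $\partial\Sigma$ in $\Sigma$ is $\kappa=\II(T,T)\ge1$. By Gauss--Bonnet,
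\begin{equation}\label{eq.GB}
2\pi\ge2\pi\chi(\Sigma)=\int_\Sigma K\,d\sigma+\int_{\partial\Sigma}\kappa\,ds\ge L(\partial\Sigma)\ge2\pi(g+r)\ge2\pi.
\end{equation}
Equality holds throughout, which proves \eqref{eq.main}. It also shows that $\Sigma$ is a disk with $K\equiv0$, $\kappa\equiv1$ and $L(\partial\Sigma)=2\pi$.

The developing map $\Sigma\to\R^2$ is a local isometry that carries $\partial\Sigma$ once around a unit circle. It therefore covers the enclosed disk exactly once and takes no value outside, and (i) follows. The curvature of $\partial\Sigma$ in $\partial M$ is $\pm A(T,T)=0$, which is (ii). Finally, $R=2K=0$ and $\Ric\ge0$ give $\Ric=0$ at the points of $\Sigma$. In dimension three this is (iv).
\end{proof}

To determine $M$ in the case of equality, we need one more lemma and a standard comparison theorem.

\begin{lemma}\label{lem.center}
Assume that $M^3$ satisfies $\Ric\ge0$ and $\II\ge1$. If $\Sigma\subset M$ is properly embedded, totally geodesic and isometric to $\bar\D$, then its center is at distance one from $\partial M$.
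\end{lemma}

The proof is given in Appendix \ref{app}.

\begin{theorem}[Kasue \cite{Kasue}; Li {\cite[Theorem 1.1]{Li}}]\label{thm.inradius}
Let $M^{n+1}$ be a compact connected Riemannian manifold with $\Ric\ge0$ and with nonempty boundary satisfying $\operatorname{tr}\II\ge n$. Then $\dist(x,\partial M)\le1$ for all $x\in M$. If equality holds at some point, then $M$ is isometric to the Euclidean unit ball.
\end{theorem}

\begin{corollary}\label{cor.ball}
Under the assumptions of Theorem \ref{thm.main}, equality in \eqref{eq.main} implies that $M$ is isometric to $\bar B^3$ and that $\Sigma$ is an equatorial disk.
\end{corollary}

\begin{proof}
By (i), (iii) and Lemma \ref{lem.center}, the center of $\Sigma$ is at distance one from $\partial M$. Theorem \ref{thm.inradius} identifies $M$ with $\bar B^3$, in which a totally geodesic unit disk is equatorial.
\end{proof}

\begin{remark}
Lemma \ref{lem.pair} uses its length hypothesis only through $\sum m_j>g$. This condition already implies $L(\partial\Sigma)\ge2\pi$, which is enough in \eqref{eq.GB}. So, unless $\Sigma$ is an equatorial disk in $\bar B^3$, we have the finer estimate
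\[
\sum_{j=1}^r\left\lfloor\frac{L_j}{2\pi}\right\rfloor\le g.
\]
In genus zero, it says that each boundary component is shorter than $2\pi$.
\end{remark}

\section{Stable CMC surfaces with free boundary}\label{sec.cmc}

A free boundary surface of constant mean curvature (CMC) is stable if $\I(f,f)\ge0$ whenever $\int_\Sigma f\,d\sigma=0$. The results of \cite{Mendes} for these surfaces need no new argument.

\begin{theorem}
Assume that $M^3$ satisfies $\Ric\ge0$ and $\II\ge1$. Every properly embedded stable free boundary CMC surface $\Sigma\subset M$, with genus $g$ and $r$ boundary components, satisfies $L(\partial\Sigma)\le2\pi(g+r)$. In the case of equality, $M$ is isometric to $\bar B^3$ and $\Sigma$ is an equatorial disk.
\end{theorem}

\begin{proof}
Stability gives \eqref{eq.shift}, with $-c$ the mean value of $f$. The proofs of Theorem \ref{thm.main} and Corollary \ref{cor.ball} use minimality and index one only through \eqref{eq.shift}, so they apply unchanged.
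\end{proof}

\begin{remark}
The area bounds in \cite{Mendes} for surfaces in convex domains of $\R^3$ are deduced there from the length bound and its case of equality. They too are therefore independent of Gabard's theorem and of Hersch's argument.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem.center}}\label{app}

We use the second variation of length in the manner of Frankel \cite{Frankel}. Comparing a function with its Euclidean model at a maximum point on a flat or round hypersurface is in the spirit of Hang and Wang \cite{HangWang}.

Identify $\Sigma$ with $\bar\D$, so that straight segments are geodesics of $M$. Let $\rho=\dist(\cdot,\partial M)$. Radial segments show that $\rho(x)\le1-|x|$ on $\Sigma$. Fix $0<c<1$ and consider
\[
\Phi(x)=(1-\rho(x))^2-c|x|^2,\qquad x\in\Sigma.
\]
It suffices to prove that $\Phi\le1-c$. Indeed, this gives $(1-\rho(0))^2\le1-c$, and we may let $c\to1$.

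Suppose instead that $\Phi$ has a maximum $\Phi(x_0)>1-c$. Since $\Phi=1-c$ on $\partial\Sigma$, the point $x_0$ is interior. Put $a=1-\rho(x_0)$, so that $0\le a<1$. From $\Phi(x_0)>0$ we get
\begin{equation}\label{eq.a}
a>c|x_0|\ge0.
\end{equation}
Let $\gamma:[a,1]\to M$ be a unit speed shortest path from $x_0$ to $\partial M$. It is a geodesic, and $\gamma'(1)=X$.

Given $w\in T_{x_0}\Sigma$, write
\[
w=b\,\gamma'(a)+aE(a),
\]
where $b\in\R$ and $E$ is a parallel field along $\gamma$ orthogonal to $\gamma'$. Choose a smooth variation of $\gamma$ by curves from $x_0+\tau w$ to $\partial M$, whose variation field has normal component $tE(t)$. Let $\ell(\tau)$ denote the lengths of these curves. The initial point moves along a geodesic of $M$, so the variation formulas give $\ell(0)=1-a$, $\ell'(0)=-b$ and
\begin{equation}\label{eq.second}
\ell''(0)=\int_a^1\bigl(|E|^2-t^2\Rm(E,\gamma',\gamma',E)\bigr)\,dt-\II(E(1),E(1)).
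\end{equation}

For small $\tau$ we have $\rho(x_0+\tau w)\le\ell(\tau)<1$. Hence the smooth function
\[
\tau\longmapsto(1-\ell(\tau))^2-c|x_0+\tau w|^2
\]
is at most $\Phi(x_0+\tau w)$, and it equals $\Phi(x_0)$ at $\tau=0$. It thus has a local maximum at $0$, and its first two derivatives give
\begin{equation}\label{eq.max}
ab=c\langle x_0,w\rangle,\qquad a\,\ell''(0)\ge b^2-c|w|^2.
\end{equation}

The vector $\gamma'(a)$ is not tangent to $\Sigma$. Otherwise we could take $w=\gamma'(a)$ and $b=1$, and \eqref{eq.max} would give $a\le c|x_0|$, contrary to \eqref{eq.a}. Consequently every parallel normal field $E$ arises from some $w$. When $|E|=1$ we have $|w|^2=a^2+b^2$, and \eqref{eq.max} yields
\[
\ell''(0)\ge-ca.
\]
Summing this over an orthonormal pair $E_1,E_2$ and using \eqref{eq.second}, we obtain
\[
-2ca\le2(1-a)-\int_a^1t^2\Ric(\gamma',\gamma')\,dt-\operatorname{tr}\II\le-2a.
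\]
This is impossible, because $a>0$ and $c<1$. \qed

\begin{thebibliography}{99}

\bibitem{Ambrozio}
L.~C. Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. \textbf{25} (2015), 1001--1017.

\bibitem{BrayBrendleNeves}
H.~Bray, S.~Brendle, and A.~Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. \textbf{18} (2010), 821--830.

\bibitem{Frankel}
T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem{FraserLi}
A.~Fraser and M.~M.-c. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

\bibitem{FraserSchoen}
A.~Fraser and R.~Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

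\bibitem{Gabard}
A.~Gabard, \emph{Sur la repr\'esentation conforme des surfaces de Riemann \`a bord et une caract\'erisation des courbes s\'eparantes}, Comment. Math. Helv. \textbf{81} (2006), 945--964.

\bibitem{HangWang}
F.~Hang and X.~Wang, \emph{Rigidity theorems for compact manifolds with boundary and positive Ricci curvature}, J. Geom. Anal. \textbf{19} (2009), 628--642.

\bibitem{Hersch}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{HerschPayneSchiffer}
J.~Hersch, L.~E. Payne, and M.~M. Schiffer, \emph{Some inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. \textbf{57} (1975), 99--114.

\bibitem{Karpukhin}
M.~Karpukhin, \emph{Bounds between Laplace and Steklov eigenvalues on nonnegatively curved manifolds}, Electron. Res. Announc. Math. Sci. \textbf{24} (2017), 100--109; arXiv:1512.09038.

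\bibitem{Kasue}
A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.

\bibitem{Li}
M.~M.-c. Li, \emph{A sharp comparison theorem for compact manifolds with mean convex boundary}, J. Geom. Anal. \textbf{24} (2014), 1490--1496; arXiv:1204.1695.

\bibitem{MarquesNeves}
F.~C. Marques and A.~Neves, \emph{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. \textbf{161} (2012), 2725--2752.

\bibitem{MazetMendes}
L.~Mazet and A.~Mendes, \emph{Rigidity of min-max minimal disks in $3$-balls with non-negative Ricci curvature}, arXiv:2307.03624 (2023).

\bibitem{Mendes}
A.~Mendes, \emph{Rigidity of free boundary surfaces in compact $3$-manifolds with strictly convex boundary}, J. Geom. Anal. \textbf{28} (2018), 1245--1257; arXiv:1609.00366.

\bibitem{Toponogov}
V.~A. Toponogov, \emph{Evaluation of the length of a closed geodesic on a convex surface}, Dokl. Akad. Nauk SSSR \textbf{124} (1959), 282--284.

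\bibitem{Xia}
C.~Xia, \emph{Rigidity of compact manifolds with boundary and nonnegative Ricci curvature}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1801--1806.

\bibitem{YangYu}
L.~Yang and C.~Yu, \emph{A higher dimensional generalization of Hersch--Payne--Schiffer inequality for Steklov eigenvalues}, J. Funct. Anal. \textbf{272} (2017), 4122--4130; arXiv:1508.06026.

\end{thebibliography}

\end{document}
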